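\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\DeclareMathOperator{\Proj}{Proj}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\mA}{\mathcal A}
\newcommand{\mD}{\mathcal D}
\newcommand{\mE}{\mathcal E}
\newcommand{\mF}{\mathcal F}
\newcommand{\mL}{\mathcal L}
\newcommand{\mO}{\mathcal O}
\newcommand{\mU}{\mathcal U}
\newcommand{\mY}{\mathcal Y}
\newcommand{\bd}{\mathbf d}
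\newcommand{\Qa}{\mathbf 1+\mathbf 1+\mathbf 1+\mathbf 1}
\newcommand{\Qb}{\mathbf 2+\mathbf 2+\mathbf 2}

\title[Semitoric degenerations without regularity]{Semitoric degenerations of Hibi varieties and flag varieties without the regularity assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feigin and Makhlin showed that every regular subdivision of an order polytope into order polytopes provides a semitoric degeneration of the Hibi variety. We determine exactly when the regularity assumption can be removed. If the poset contains neither $\Qa$ nor $\Qb$, then all such subdivisions are regular and the corresponding chart of the toric Hilbert scheme is reduced and irreducible. For every other poset we construct a subdivision whose semitoric variety is not a flat limit of irreducible varieties, even in families that respect neither the torus action nor the embedding. We deduce the analogous classification for Gelfand--Tsetlin polytopes of all type A partial flag varieties. The Grassmannians for which every subdivision provides a degeneration turn out to be those of finite cluster type.
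\end{abstract}

\maketitle

\section*{Introduction}

A flat degeneration is called semitoric when its irreducible components are toric varieties. For flag and Schubert varieties such degenerations have their origin in standard monomial theory, see~\cite{Ch,KM}. In type A many of them can be obtained in two steps: one passes to a Hibi variety as in~\cite{GL} and then breaks the Hibi variety into pieces. This paper is about the question of which ways of breaking it can be realized.

Let $(P,<)$ be a finite poset and $\mL$ its lattice of order ideals. The Hibi variety $H\subset\bP(\bC^\mL)$ is the toric variety of the order polytope $O(P,<)$. Its ideal $I^h$ has a distinguished monomial initial ideal $I^m$, and we write $K$ for the corresponding closed Gr\"obner cone. An \emph{order subdivision} is a polyhedral subdivision $\Theta$ of $O(P,<)$ into order polytopes of stronger orders on $P$. Each part has its own Hibi variety in $\bP(\bC^\mL)$, and we denote the union of these by $Y_\Theta$. The main theorem of Feigin and Makhlin in~\cite{FM1} says that the initial ideals $I^F$ given by the faces $F$ of $K$ are precisely the ideals of the varieties $Y_\Theta$ with $\Theta$ \emph{regular}. In~\cite{FM2} they use a theorem of Zhu~\cite{Zh} to extend the construction to relative poset polytopes and partial flag varieties, again for regular subdivisions and Gr\"obner degenerations.

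Whether or not $\Theta$ is regular, $Y_\Theta$ has the same Hilbert series as $H$ and its ideal degenerates to $I^m$. This is noted in~\cite[Remark 2.11]{FM1}, together with the existence of non-regular order subdivisions. One is thus led to ask for which posets \emph{all} the $Y_\Theta$ are degenerations of $H$, and whether anything is gained by allowing arbitrary flat families in place of Gr\"obner ones. We obtain the same class of posets in both settings.

Call $(P,<)$ \emph{tame} if it has no induced subposet isomorphic to $\Qa$ (an antichain of size four) or to $\Qb$ (the disjoint union of three two-element chains). Call an ideal \emph{admissible} if it is invariant under the torus of $H$ and has $I^m$ as an initial ideal. The admissible ideals form an affine chart $\mU$ of the toric Hilbert scheme.

\begin{customthm}{A}[cf. Theorem~\ref{tame}]\label{thma}
Let $(P,<)$ be tame. Then the faces of $K$ are in bijection with all order subdivisions of $O(P,<)$, and every $Y_\Theta$ is a Gr\"obner degeneration of $H$. Moreover, the scheme $\mU$ is reduced and irreducible, and every admissible ideal is obtained from exactly one $I^F$ by rescaling the variables.
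\end{customthm}

When $P$ is an antichain, order subdivisions are the convex rank tests, or semigraphoids, of~\cite{MPSSW}. It is known that they are all regular if and only if $|P|\le3$, see~\cite{Stu,MPSSW}, and the associated binomial ideal was studied in~\cite{HMSSW}. Posets of width at most two are easy. The substance of Theorem~\ref{thma} is the case of width three, where the proof rests on the planarity of the lattice of three-element antichains.

Our second result shows that the class of tame posets cannot be enlarged, however much the notion of degeneration is relaxed.

\begin{customthm}{B}[cf. Theorem~\ref{wild}]\label{thmb}
If $(P,<)$ is not tame, then $O(P,<)$ has an order subdivision $\Theta$ with at most eight parts and the following property. In every flat projective family over a smooth curve that has $Y_\Theta$ as a fibre, the general fibre has at least six irreducible components.
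\end{customthm}

It is well known that \emph{equivariant} limits of a toric variety give regular subdivisions, see~\cite[Chapter 10]{S} and~\cite{A}. Theorem~\ref{thmb} assumes no equivariance, and non-regularity alone is then insufficient: Proposition~\ref{k3} gives a non-regular $\Theta$ for which $Y_\Theta$ is a flat limit of irreducible varieties. Our obstruction is a form of Friedman's $d$-semistability condition~\cite{Fr}, expressed through functions attached to the walls of the subdivision as in the work of Gross and Siebert~\cite{GS}. The task is to find a subdivision for which these functions vanish in all torus weights and to all orders.

In Section~\ref{flags} we apply both theorems to the variety $\mF_\bd$ of flags in $\bC^n$ with set of dimensions $\bd\subset\{1,\dots,n-1\}$.

\begin{customthm}{C}[cf. Theorem~\ref{mainflags}]
Every subdivision of the Gelfand--Tsetlin polytope of $\mF_\bd$ into marked order polytopes provides a flat degeneration of $\mF_\bd$ if and only if
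\begin{equation}\label{numerical}
\begin{aligned}
(d-2)(n-d-2)&\le3&&\text{for all }d\in\bd,\\
(d-1)(n-d'-1)&\le3&&\text{for all }d<d'\text{ in }\bd.
\end{aligned}
\end{equation}
\end{customthm}

For complete flags this means $n\le6$. For Grassmannians it reproduces Scott's list~\cite{Sc} of the Grassmannians of finite cluster type.

These results classify the posets and flag varieties for which every subdivision is realized. For a poset that is not tame we do not decide which individual subdivisions are realized by non-equivariant degenerations, see Remark~\ref{open}.

\section{Preliminaries}

\subsection{Subdivisions and semitoric varieties}\label{facering}

We say that $Y$ is a \emph{flat limit of irreducible varieties} if it is a fibre of a flat projective family over a smooth connected curve with irreducible general fibre. It is a \emph{flat degeneration} of $X$ if the general fibre is isomorphic to $X$.

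Let $\Sigma$ be a polyhedral subdivision of a lattice polytope $\Pi$ into lattice polytopes. The ring $\bC[\Sigma]$ has a basis of elements $z^u$ indexed by the lattice points of the cone over $\Pi$. The product $z^uz^{u'}$ equals $z^{u+u'}$ if $u$ and $u'$ lie in the cone over one part, and equals $0$ otherwise. The variety $Y_\Sigma=\Proj\bC[\Sigma]$ is reduced. Each face $\tau$ of $\Sigma$ gives a toric subvariety $Z_\tau\subset Y_\Sigma$, and the parts give the irreducible components.

Let $\Lambda$ and $\Lambda_\tau$ be the lattices of integer vectors parallel to $\Pi$ and to $\tau$. Localizing $\bC[\Sigma]$, we see that the open orbit of $Z_\tau$ has an affine neighbourhood in $Y_\Sigma$ whose coordinate ring has the following description. It has a basis of elements $z^u$ with $u\in\Lambda$ in the tangent cone of $\Pi$ at $\tau$, and these multiply by the above rule applied to the tangent cones of the parts containing $\tau$. We call the images of these cones in $(\Lambda/\Lambda_\tau)\otimes\bR$ the \emph{fan at} $\tau$.

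The subdivision $\Sigma$ is \emph{regular} if its parts are the domains of linearity of a convex function. Such a function can be chosen so that its homogeneous extension $\phi$ is integral at lattice points. The $\bC[t]$-algebra spanned by the $t^{\phi(u)}z^u$ then exhibits $Y_\Sigma$ as a flat degeneration of the toric variety of $\Pi$.

\subsection{Hibi varieties and order subdivisions}

Let $\widehat P$ be obtained from $P$ by adding a least element $\hat0$ and a greatest element $\hat1$. The order polytope $O(P,<)$ of~\cite{St} is given by $x_p\ge x_q$ for $p<q$ in $\widehat P$, where $x_{\hat0}=1$ and $x_{\hat1}=0$. Its vertices are the indicator vectors $v_a$ of the order ideals $a\in\mL$.

We grade $R=\bC[X_a,a\in\mL]$ by $\deg X_a=(1,v_a)\in\bZ\times\bZ^P$. The Hibi ideal $I^h$ of~\cite{H} is generated by the binomials $X_aX_b-X_{a\cap b}X_{a\cup b}$. The ideal $I^m$ is generated by the $X_aX_b$ with $a$ and $b$ incomparable, and monomials outside $I^m$ are called \emph{standard}. Each lattice point of the cone over $O(P,<)$ is the degree of exactly one standard monomial.

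For an order subdivision $\Theta$ let $I_\Theta$ be the kernel of the map $R\to\bC[\Theta]$ taking $X_a$ to $z^{(1,v_a)}$. The vertices given by a chain in $\mL$ lie in a common part. Therefore the standard monomials map to a basis of $\bC[\Theta]$, and $I_\Theta$ is the vanishing ideal of the union $Y_\Theta\subset\bP(\bC^\mL)$ of the Hibi varieties of the parts.

\subsection{The maximal cone and admissible ideals}

We write $a+p$ for $a\cup\{p\}$. If $p$ and $q$ are distinct minimal elements of $P\setminus a$, the pair $\{a+p,a+q\}$ is called a \emph{diamond} and denoted $[pq|a]$. Let $\mD$ be the set of diamonds, and put
\[\chi_{[pq|a]}=e_a+e_{a+p+q}-e_{a+p}-e_{a+q}\in\bZ^\mL.\]
We form initial ideals by taking terms of least weight. By~\cite[Theorem 2.3]{M}, the cone $K$ consists of those $w\in\bR^\mL$ for which $(w,\chi_D)\ge0$ for all $D\in\mD$. For a face $F$ of $K$ let $I^F$ be the initial ideal of $I^h$ with respect to a point in the relative interior of $F$.

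\begin{theorem}[{\cite[Theorem 2.2]{FM1}}]\label{fm}
There is a bijection $F\mapsto\Theta^F$ from the faces of $K$ to the regular order subdivisions of $O(P,<)$ such that $I^F=I_{\Theta^F}$.
\end{theorem}

Suppose that $I\subset R$ is $\deg$-homogeneous and that the standard monomials form a basis of $R/I$. Then $I$ is generated by uniquely determined binomials
\begin{equation}\label{straight}
X_aX_b-c_{a,b}X_{a\cap b}X_{a\cup b},\qquad a,b\text{ incomparable},
\end{equation}
and its initial ideal with respect to an interior point of $K$ is $I^m$. So these ideals are precisely the admissible ones. By Buchberger's criterion they form a closed subscheme $\mU$ of the affine space with coordinates $c_{a,b}$. A point of $\mU$ with values in a $\bC$-algebra $S$ is a system of coefficients in $S$ for which the standard monomials are an $S$-basis modulo~\eqref{straight}. This is the usual affine chart at $I^m$ of the toric Hilbert scheme~\cite{PS}. Every $I_\Theta$ is admissible and has all its coefficients in $\{0,1\}$.

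\subsection{Marked order polytopes}\label{marked}

Fix a chain $M=\{\hat0=m_0<\dots<m_k=\hat1\}$ in $\widehat P$ and call its elements \emph{marked}. For an order $<'$ stronger than $<$, the marked order polytope (see~\cite{ABS}) is
\[O_M(P,<')=\{x\in\bR^{\widehat P}\mid x_{m_i}=k-i\text{ for all }i,\ x_p\ge x_q\text{ for }p<'q\}.\]
It is a lattice polytope and a section of $kO(P,<')$. The corresponding lattice $\Lambda$ consists of the vectors in $\bZ^{\widehat P}$ vanishing on $M$. An order subdivision $\Theta$ induces a subdivision $\Theta_M$ of $O_M(P,<)$, and for $k=1$ we recover $\Theta$.

We will repeatedly use the following observation. A total preorder on $\widehat P$ that extends $<$ and does not tie two marked elements is the pattern of equalities and inequalities between the coordinates of some point of $O_M(P,<)$.

\section{Semitoric degenerations from arbitrary subdivisions}

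Consider the following equations in the coordinates $c_D$ of $\bA^\mD$:
\begin{equation}\label{hexagon}
c_{[pq|a]}\,c_{[pr|a+q]}=c_{[pr|a]}\,c_{[pq|a+r]},
\end{equation}
where $a\in\mL$ and $p,q,r$ are distinct minimal elements of $P\setminus a$. For an antichain these are the semigraphoid binomials of~\cite{HMSSW}. The goal of this section is the following theorem.

\begin{theorem}\label{tame}
Let $(P,<)$ be tame.
\begin{enumerate}[label=(\alph*)]
\item $\mU$ is isomorphic to the subscheme of $\bA^\mD$ defined by~\eqref{hexagon}, and it is reduced and irreducible.
\item Every admissible ideal is obtained from exactly one $I^F$ by rescaling the variables.
\item Every order subdivision of $O(P,<)$ equals $\Theta^F$ for a face $F$ of $K$.
\end{enumerate}
\end{theorem}

The first two steps of the proof apply to any poset.

\begin{proposition}\label{embedding}
The coefficients $c_D$, $D\in\mD$, define a closed embedding $\mU\subset\bA^\mD$ and satisfy~\eqref{hexagon}.
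\end{proposition}
\begin{proof}
Let $a,b$ be incomparable and let $a\cap b\subsetneq a'\subsetneq a$. The monomial $X_aX_{a'}X_b$ can be reduced by~\eqref{straight} to a multiple of the standard monomial $X_{a\cap b}X_{a'}X_{a\cup b}$ starting with either $X_aX_b$ or $X_{a'}X_b$. Comparing the results, we obtain the identity
\[c_{a,b}=c_{a',b}\,c_{a,a'\cup b}\]
on $\mU$. By induction on the size of the symmetric difference of $a$ and $b$, each $c_{a,b}$ is a monomial in the $c_D$. Applying the identity to the pair $a+q+r$, $a+p$ with each of the intermediate ideals $a+q$ and $a+r$ gives~\eqref{hexagon}.
\end{proof}

\begin{lemma}\label{kernel}
The kernel of the map $\bZ^\mD\to\bZ^\mL$ taking $D$ to $\chi_D$ is generated by the elements $[pq|a]+[pr|a+q]-[pr|a]-[pq|a+r]$.
\end{lemma}
\begin{proof}
These elements lie in the kernel. Let $G$ be the quotient of $\bZ^\mD$ by them. It suffices to find a homomorphism $\bZ^\mL\to G$ taking each $\chi_D$ to the class of $D$.

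Recall that two saturated chains in $\mL$ with the same ends are related by a sequence of moves, each of which swaps two incomparable elements of $P$ added at consecutive steps. For $p$ minimal in $P\setminus a$ choose a saturated chain $a_i=a_{i-1}+q_i$ from $a_0=\{q\mid q<p\}$ to $a$ and set
\[\partial_p(a)=\sum_i[pq_i|a_{i-1}]\in G.\]
The relations defining $G$ say that this does not depend on the chain. We have $\partial_p(a+q)-\partial_p(a)=[pq|a]$, which is symmetric in $p$ and $q$. Consequently the sum $w(a)=\sum_i\partial_{q_i}(a_{i-1})$, now taken along a saturated chain from $\varnothing$ to $a$, does not depend on the chain either. The map $e_a\mapsto w(a)$ is as required.
\end{proof}

Assume now that $P$ is tame and has width three. By Dilworth's theorem $P$ is partitioned into chains $P_1,P_2,P_3$. Number the elements of each chain by consecutive integers. A three-element antichain has one element in each chain, so these antichains form a finite subset $\mA\subset\bZ^3$. If $x,y\in\mA$ and $\min(x_i,y_i)<\min(x_j,y_j)$ in $P$, then $x_i<x_j$ or $y_i<y_j$, which is impossible. The same holds for maxima. Thus $\mA$ is a sublattice of $\bZ^3$, as was also observed by Dilworth.

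A \emph{zigzag} is an infinite walk in $\mA$ with steps $\pm e_i$ in which two consecutive steps are either equal, or have opposite signs and different indices $i$.

\begin{lemma}\label{zigzag}
There are no zigzags in $\mA$.
\end{lemma}
\begin{proof}
Suppose that $x\in\mA$ is covered in $\mA$ by three distinct elements. Their pairwise meets equal $x$, so their differences with $x$ have disjoint supports. Hence each of them differs from $x$ in a single coordinate, and together with $x$ they generate the eight vertices of a box. The six elements of $P$ involved form a copy of $\Qb$, which is excluded. It follows that the join-irreducible elements of the distributive lattice $\mA$ contain no antichain of size three. They can therefore be partitioned into two chains, and this embeds $\mA$ into $\bZ^2$ as a sublattice.

Since $\mA$ is finite, a zigzag has an infinite sequence of turning points $x^0<y^0>x^1<y^1>\cdots$. The index changes at every turn, so
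\[y^j=x^j\lor x^{j+1},\qquad x^{j+1}=y^j\land y^{j+1}.\]
Write $x^j=(\alpha_j,\beta_j)$ in $\bZ^2$. The points $x^0$ and $x^1$ are incomparable, so we may assume that $\alpha_0<\alpha_1$ and $\beta_0>\beta_1$. Then $y^0=(\alpha_1,\beta_0)$. The equality $x^1=y^0\land y^1$ forces $y^1=(\alpha,\beta_1)$ with $\alpha>\alpha_1$. The equality $y^1=x^1\lor x^2$ then forces $\alpha_2=\alpha$, and $x^2<y^1$ gives $\beta_2<\beta_1$. Continuing, we obtain $\alpha_0<\alpha_1<\alpha_2<\cdots$, a contradiction.
\end{proof}

\begin{proposition}\label{markov}
If $(P,<)$ is tame, then the equations~\eqref{hexagon} generate the toric ideal of the configuration $\{\chi_D\}_{D\in\mD}$.
\end{proposition}
\begin{proof}
If $P$ has width at most two, both ideals are zero by Lemma~\ref{kernel}. Let the width be three. For $x\in\mA$ there is a unique $a(x)\in\mL$ whose complement has minimal elements $x_1,x_2,x_3$: it meets each $P_i$ in the elements below $x_i$. For $\{i,j,l\}=\{1,2,3\}$ put
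\[D_i^-(x)=[x_jx_l|a(x)],\qquad D_i^+(x)=[x_jx_l|a(x)+x_i].\]
The only coincidences among these diamonds are $D_i^+(x)=D_i^-(x+e_i)$, when both $x$ and $x+e_i$ lie in $\mA$. The equations~\eqref{hexagon} read
\[c_{D_i^-(x)}\,c_{D_j^+(x)}=c_{D_i^+(x)}\,c_{D_j^-(x)}.\]

Let $c^\alpha-c^\beta$ be a binomial in the toric ideal. By Lemma~\ref{kernel},
\[\alpha-\beta=\sum_{x\in\mA}\sum_{i=1}^3\mu_i(x)\bigl(D_i^-(x)-D_i^+(x)\bigr)\]
for some integers with $\mu_1(x)+\mu_2(x)+\mu_3(x)=0$. Extend the $\mu_i$ by zero to $\bZ^3$. We show that $c^\alpha\equiv c^\beta$ modulo~\eqref{hexagon} by induction on $\sum|\mu_i(x)|$.

If this sum is nonzero, there are triples $(x,i,j)$ with $\mu_i(x)>0>\mu_j(x)$. We claim that one of them also satisfies
\begin{equation}\label{stop}
\mu_i(x-e_i)\le0\le\mu_j(x+e_j).
\end{equation}
Indeed, if the first inequality fails, we may pass to a triple of the form $(x-e_i,i,j')$. If the second fails, we may pass to one of the form $(x+e_j,i',j)$. If this never stopped, it would produce a zigzag.

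The coefficients of $D_i^-(x)$ and $D_j^+(x)$ in $\alpha-\beta$ are $\mu_i(x)-\mu_i(x-e_i)$ and $\mu_j(x+e_j)-\mu_j(x)$. For a triple satisfying~\eqref{stop} both are positive. So $c^\alpha$ is divisible by $c_{D_i^-(x)}c_{D_j^+(x)}$. Replacing this factor by $c_{D_i^+(x)}c_{D_j^-(x)}$ decreases $\mu_i(x)$ by one and increases $\mu_j(x)$ by one, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tame}]
Rescaling the variables by $s\in(\bC^*)^\mL$ multiplies $c_D$ by $s^{\chi_D}$. By Proposition~\ref{markov}, the equations~\eqref{hexagon} define the reduced closure $Z$ of the orbit of $(1,\dots,1)$. By Proposition~\ref{embedding}, $\mU$ is a closed subscheme of $Z$. It contains this orbit, since $(1,\dots,1)$ is the point $I^h$. Hence $\mU=Z$, which is part (a).

The orbits in the affine toric variety $Z$ correspond to the faces of the cone spanned by the $\chi_D$ (see~\cite[Theorem 3.A.3]{CLS}), and thus to the faces $F$ of the dual cone $K$. The orbit of $F$ consists of the points of $Z$ at which $c_D\ne0$ exactly for the $\chi_D$ orthogonal to $F$. Taking initial parts of the generators of $I^h$, we see that $I^F$ has $c_D=1$ for these $D$ and $c_D=0$ for the others. This proves (b). It also shows that the $I^F$ are the only points of $\mU$ with coordinates in $\{0,1\}$. Thus every $I_\Theta$ equals some $I^F=I_{\Theta^F}$, and comparing irreducible components gives (c).
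\end{proof}

In particular, the faces of $K$ are described by a local rule.

\begin{cor}
Let $(P,<)$ be tame. A set of diamonds has the form $\{D\mid\chi_D\perp F\}$ for a face $F$ of $K$ if and only if, whenever it contains both diamonds on one side of an equation~\eqref{hexagon}, it contains both diamonds on the other side.
\end{cor}

\section{Semitoric varieties that are not degenerations}

In this section we fix a chain $M$ as in Subsection~\ref{marked}. Theorem~\ref{thmb} is the case $M=\{\hat0,\hat1\}$ of the next statement.

\begin{theorem}\label{wild}
If $(P,<)$ is not tame, there is an order subdivision $\Theta$ with at most eight parts such that in every flat projective family over a smooth connected curve having $Y_{\Theta_M}$ as a fibre, the general fibre has at least six irreducible components.
\end{theorem}

We begin by constructing $\Theta$. Choose an induced subposet $Q\subset P$ isomorphic to $\Qa$ or $\Qb$. In the second case we may shrink each of the three chains to a covering pair. Thus in both cases $Q$ is convex: an element of $P$ lying between two elements of $Q$ belongs to $Q$.

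Let $h=|Q|/2$. Let $\Gamma$ be the graph whose vertices are the order ideals of $Q$ of size $h$, two of them being adjacent if they share $h-1$ elements. In the first case $\Gamma$ is the graph of the octahedron. In the second case we encode an ideal by the sizes of its intersections with the three chains. Then $\Gamma$ is the wheel with centre $111$ and rim
\[210,\ 201,\ 102,\ 012,\ 021,\ 120.\]
For a vertex $J$ of $\Gamma$ put
\[C_J=\{x\in O(P,<)\mid x_p\ge x_q\text{ for all }p\in J,\ q\in Q\setminus J\}.\]
These are the domains of linearity of the sum of the $h$ largest coordinates $x_q$, $q\in Q$. They form an order subdivision $\Theta^0$.

Choose a vertex $J_0$ that has exactly two maximal elements $p_0,q_0$. In the first case any vertex will do, and in the second we take $J_0=201$. Let $\Theta$ be obtained from $\Theta^0$ by cutting $C_{J_0}$, and no other part, along the hyperplane $x_{p_0}=x_{q_0}$. Any other vertex $J$ omits one of $p_0,q_0$, say $p_0$. For $r\in J\setminus J_0$ we then have $x_{p_0}\le x_r\le x_{q_0}$ on $C_J\cap C_{J_0}$. So each face $C_J\cap C_{J_0}$ lies on one side of the hyperplane, and $\Theta$ is an order subdivision. It has seven or eight parts.

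From now on we work in $O_M(P,<)$, keeping the notation $C_J$ for the corresponding sections, and we put $Y=Y_{\Theta_M}$. For a point $x$ let $B\subset Q$ be the set where $x|_Q$ takes its $h$th largest value, and let $A\subset Q$ be the set where it takes greater values. Then $x\in C_J$ if and only if $A\subset J\subset A\cup B$. Together with the observation in Subsection~\ref{marked}, this describes the faces that we need.

An edge $\{A+p,A+q\}$ of $\Gamma$ gives a face of codimension one,
\begin{equation}\label{wall}
\rho=\{x\in O_M(P,<)\mid x_r\ge x_p=x_q\ge x_s\text{ for }r\in A,\ s\in A'\},
\end{equation}
where $A'=Q\setminus(A+p+q)$. We call these faces \emph{walls}. The only other facet shared by two parts of $\Theta_M$ is the cut in $C_{J_0}$, which we do not count as a wall.

A triangle of $\Gamma$ gives a face $\tau$ of codimension two, which we call a \emph{junction}. At its general point $B$ is a three-element antichain. As $B$ has at most one marked element, $\Lambda/\Lambda_\tau=\bZ^B/\bZ(1,1,1)$. The fan of $\Theta^0_M$ at $\tau$ is that of $\bP^2$. Its rays correspond to three walls $\rho_1,\rho_2,\rho_3$, and their primitive generators lift to vectors $u_1,u_2,u_3\in\Lambda$ with $u_1+u_2+u_3=0$. The fan of $\Theta_M$ at $\tau$ is the same, unless the triangle contains $J_0$ and $p_0,q_0\in B$. In that case we call $\tau$ \emph{split} and let $\rho_3$ be the wall given by the edge opposite to $J_0$. The fan at a split junction has one more ray, generated by $u_4=u_1+u_2=-u_3$.

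Finally, a facet of a wall is \emph{plain} if the fan of $\Theta_M$ at it consists of two adjacent coordinate quadrants in $\bZ^2$.

\begin{lemma}\label{weights}
Let $\rho$ be a wall. Suppose that $u\in\Lambda_\rho$ lies in the tangent cone of $\rho$ at each facet that is plain or is a junction. Then $u\in\Lambda_\tau$ for every junction $\tau\subset\rho$.
\end{lemma}
\begin{proof}
Let $\rho$ be given by~\eqref{wall}. Form a poset $P_\rho$ from $\widehat P$ by identifying $p$ and $q$ into one element $*$ and adding the relations $A<*<A'$. We regard $*$ as marked if $p$ or $q$ is, and write $u_*=u_p=u_q$. A covering pair $r\lessdot s$ of $P_\rho$ whose elements are not both marked gives a facet of $\rho$. At a general point of this facet the only ties are those implied by $x_p=x_q$ and $x_r=x_s$. If the facet is plain or a junction, then $u_r\ge u_s$. When both elements are marked, the same inequality holds because $u_r=u_s=0$.

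If neither $r$ nor $s$ is $*$, then $r<s$ in $\widehat P$ and the facet is plain: its fan is the half-plane $x_r\ge x_s$ divided by $x_p=x_q$. Following saturated chains of $P_\rho$ to $\hat0$ and to $\hat1$, we obtain
\begin{equation}\label{signs}
u_r\le0\text{ for }r\in A,\qquad u_s\ge0\text{ for }s\in A'.
\end{equation}

Now let $r$ be maximal in $A$. Since $Q$ is convex, $r\lessdot *$. If $\{r,p,q\}$ is an antichain, the resulting facet is a junction. Otherwise $r$ lies below exactly one of $p,q$, because $Q$ is a disjoint union of chains. Say $r<p$, and suppose that the pair gives a facet. The fan of $\Theta^0_M$ at it is the half-plane $x_r\ge x_p$ divided by $x_p=x_q$. So the facet is plain unless the cut passes through it, which requires $J_0=A+q$ and $\{r,q\}=\{p_0,q_0\}$. This exception occurs only for $Q=\Qb$, $A=101$ and $r$ in the third chain, and then $A$ has a second maximal element.

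Thus $u_*\le u_r$ holds for at least one maximal element $r$ of $A$, and for each one that gives a junction. In the same way $u_*\ge u_s$ for every minimal element $s$ of $A'$. Here there is no exception, since an ideal $J\supset A$ of size $h$ contains at most one of $p,q,s$. Combining this with~\eqref{signs}, we get $u_*=0$, and then $u_r=0$ or $u_s=0$ for each $r$ or $s$ giving a junction. Every junction in $\rho$ arises in this way.
\end{proof}

Let $\mY$ be a flat projective scheme over $\bC[[t]]$ with special fibre $Y$. We will show that it does not smooth any wall.

Let $\rho$ be a wall and $\eta$ the generic point of $Z_\rho$. The ring $\mO_{Y,\eta}$ is the local ring of a node. Let $y_1,y_2$ generate its two minimal primes; for instance, one may take $z^u$ and $z^{-u}$ where $u$ generates $\Lambda/\Lambda_\rho$. For $n\ge1$ we say that $\rho$ \emph{persists to order} $n$ if $y_1,y_2$ have lifts to $\mO_{\mY,\eta}$ such that
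\[\tilde y_1\tilde y_2=t^ng,\qquad g\in\mO_{\mY,\eta}.\]
This always holds for $n=1$. We denote the value $g(\eta)\in\bC(Z_\rho)$ by $\{y_1,y_2\}_n$.

\begin{lemma}\label{symbol}
The function $\{y_1,y_2\}_n$ does not depend on the lifts. It is zero if and only if $\rho$ persists to order $n+1$.
\end{lemma}
\begin{proof}
Let $\tilde y_1+t^ja_1$ and $\tilde y_2+t^ja_2$, with $j\ge1$, be other lifts whose product is divisible by $t^n$. If $j<n$, flatness gives $a_1y_2+a_2y_1=0$ in $\mO_{Y,\eta}$. Hence $a_i\equiv b_i\tilde y_i$ modulo $t$ for some $b_i$. Replacing $\tilde y_i$ by $(1+t^jb_i)\tilde y_i$ preserves $g(\eta)$ and increases $j$. For $j\ge n$ the two values at $\eta$ clearly agree.

If $g(\eta)=0$, then $g\equiv a_1\tilde y_2+a_2\tilde y_1$ modulo $t$ for some $a_i$, and the lifts $\tilde y_i-t^na_i$ have product divisible by $t^{n+1}$. The converse follows from the first claim.
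\end{proof}

Multiplying $y_1$ or $y_2$ by a unit multiplies $\{y_1,y_2\}_n$ by the value of that unit. So the function
\[f_\rho=\{z^u,z^{-u}\}_n\]
does not depend on the choice of $u$.

\begin{lemma}\label{local}
Suppose that all walls persist to order $n$.
\begin{enumerate}[label=(\alph*)]
\item Each $f_\rho$ lies in $\bC[\Lambda_\rho]$ and is regular along $Z_\tau$ for every plain facet $\tau$ of $\rho$.
\item For a junction $\tau$ the functions $f_{\rho_1},f_{\rho_2},f_{\rho_3}$ are regular along $Z_\tau$. If $\tau$ is not split, their restrictions to $Z_\tau$ coincide. If $\tau$ is split, the restrictions of $f_{\rho_1}$ and $f_{\rho_2}$ coincide and that of $f_{\rho_3}$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case we construct suitable lifts by induction on $j\le n$, using that $\{\,,\}_j=0$ on every wall for $j<n$.

(a) Take a point of the open orbit of $Z_\rho$, or the generic point of $Z_\tau$ for a plain facet $\tau$. We can choose $u$ so that $y_1=z^u$ and $y_2=z^{-u}$ are regular at this point, have product zero and generate the ideal of $Z_\rho$. Suppose that $\tilde y_1\tilde y_2=t^jg$ in the local ring of $\mY$ at this point. If $j<n$, then $g$ vanishes on $Z_\rho$. So $g\in(\tilde y_1,\tilde y_2,t)$, and we can increase $j$ as in Lemma~\ref{symbol}. For $j=n$ we get $f_\rho=g|_{Z_\rho}$, which is regular.

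(b) We work at the generic point of $Z_\tau$. Put $\Bbbk=\bC(Z_\tau)$ and $y_i=z^{u_i}$. If $\tau$ is not split, the local ring of $Y$ is that of $\Bbbk[y_1,y_2,y_3]/(y_1y_2y_3)$ at the origin, and $Z_{\rho_i}$ is the $y_i$-axis. On the $y_3$-axis we have $f_{\rho_3}=y_3\{y_1,y_2\}_n$, and similarly on the other two. Suppose that $\tilde y_1\tilde y_2\tilde y_3=t^jg$. If $j<n$, then $g$ vanishes on all three axes, so modulo $t$ it lies in $(y_1y_2,y_1y_3,y_2y_3)$. Changing the lifts by multiples of $t^j$ then increases $j$. For $j=n$ all three $f_{\rho_i}$ are restrictions of $g$.

If $\tau$ is split, the local ring is that of $\Bbbk[y_1,y_2,y_3,y_4]/(y_1y_2,y_3y_4)$. We construct lifts satisfying
\[\tilde y_3\tilde y_4=t^jg,\qquad\tilde y_1\tilde y_2=t\tilde y_4b+t^jg'\]
for some $b,g,g'$ in the local ring of $\mY$. For $j=1$ take any lifts and $b=0$. On $Z_{\rho_1}$ and $Z_{\rho_2}$ the function $\{y_3,y_4\}_j$ is the restriction of $g$. At the generic point of $Z_{\rho_3}$ the element $\tilde y_3$ is invertible and
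\[\tilde y_1\tilde y_2=t^j(g'+tbg/\tilde y_3),\]
so there $\{y_1,y_2\}_j$ is the restriction of $g'$. If $j<n$, it follows that modulo $t$ we have $g\in(y_3,y_4)$ and $g'\in(y_1,y_2,y_4)$. We increase $j$ by changing the four lifts by multiples of $t^j$ and absorbing the multiple of $\tilde y_4$ into the term $t\tilde y_4b$. Note that the change of $\tilde y_4$ alters this term only by a multiple of $t^{j+1}$. For $j=n$ the functions $f_{\rho_1}$ and $f_{\rho_2}$ are restrictions of $g$, while $f_{\rho_3}$ is the restriction of $y_3g'$.
\end{proof}

\begin{proposition}\label{persist}
All walls persist to all orders.
\end{proposition}
\begin{proof}
Suppose that they persist to order $n$. By Lemma~\ref{local}, the exponent of each monomial of $f_\rho$ satisfies the hypothesis of Lemma~\ref{weights}. Hence $f_\rho\in\bC[\Lambda_\tau]$ for every junction $\tau\subset\rho$, and $f_\rho$ coincides as a Laurent polynomial with its restriction to $Z_\tau$. Lemma~\ref{local} now gives
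\[f_{\rho_1}=f_{\rho_2}=f_{\rho_3}\ \text{ if $\tau$ is not split},\qquad f_{\rho_1}=f_{\rho_2},\ f_{\rho_3}=0\ \text{ if $\tau$ is split}.\]

In the octahedron two triangles are split, and they share no edge. The other six are connected through common edges and contain all the edges. So all the $f_\rho$ are equal, and hence zero. In the wheel the only split triangle is $\{201,111,210\}$. The other five show that $f_\rho$ is the same for all edges except $\{201,210\}$. The split triangle shows that this last edge is no exception and that the common value is zero. By Lemma~\ref{symbol} all walls persist to order $n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wild}]
After completing the base, it suffices to show that $\mY$ has at least six irreducible components. As $\Gamma$ has at least six vertices, it is enough to prove that the components of $Y$ lying on one irreducible component of $\mY$ all come from a single $C_J$.

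Let $\mathcal Z$ be the normalization of a component of $\mY$ that contains a component of $Y$. Since $Y$ is reduced, $\mY$ is regular at the generic points of $Y$. So the components of the special fibre $\mathcal Z_0$ correspond bijectively to the components of $Y$ in the image of $\mathcal Z$. The fibre $\mathcal Z_0$ is connected, because $\mathcal Z$ is connected and proper over $\bC[[t]]$. The completed local rings of $\mathcal Z$ are domains, because $\mathcal Z$ is normal and excellent. By Grothendieck's connectedness theorem \cite[Expos\'e XIII, Th\'eor\`eme 2.1]{G}, the zero set of one element of a complete local domain is connected in codimension one. Therefore $\mathcal Z_0$ is connected in codimension one.

If the claim fails, two components of $\mathcal Z_0$ thus meet at a point $\eta'$ lying over the generic point $\eta$ of $Z_\rho$ for a wall $\rho$. By Proposition~\ref{persist}, the corrections in the proof of Lemma~\ref{symbol} can be continued indefinitely. They converge to lifts with $\tilde y_1\tilde y_2=0$ in $\widehat\mO_{\mY,\eta}$. One of these lifts vanishes in the domain $\widehat\mO_{\mathcal Z,\eta'}$. This is impossible, since $y_1$ is nonzero on one of the two components through $\eta'$ and $y_2$ is nonzero on the other.
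\end{proof}

Theorems~\ref{fm},~\ref{tame} and~\ref{wild} combine as follows.

\begin{cor}
For a finite poset $(P,<)$ the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $(P,<)$ is tame.
\item Every order subdivision of $O(P,<)$ is regular.
\item Every $Y_\Theta$ is a flat degeneration of $H$.
\item Every $Y_\Theta$ is a flat limit of irreducible varieties.
\end{enumerate}
\end{cor}

It is natural to hope that (b) and (d) are equivalent for each $\Theta$ separately. This is false.

\begin{proposition}\label{k3}
The four-dimensional cube has a non-regular order subdivision $\Theta'$ such that $Y_{\Theta'}$ is a flat limit of irreducible varieties.
\end{proposition}
\begin{proof}
Let $P=\{1,2,3,4\}$ be an antichain, so that $H=(\bP^1)^4\subset\bP^{15}$. Divide the cube into twelve parts according to which coordinate is the largest and which is the smallest. Let $\Theta'$ be obtained by further cutting the part $x_1\ge x_3,x_4\ge x_2$ along $x_3=x_4$. If $\Theta'$ were equal to some $\Theta^F$, then $\chi_{[34|1]}$ would be the only term not orthogonal to $F$ in the identity
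\[\chi_{[34|1]}+\chi_{[14|2]}+\chi_{[24|3]}=\chi_{[34|2]}+\chi_{[14|3]}+\chi_{[24|1]}.\]
So $\Theta'$ is not regular.

The section $S=H\cap\{X_\varnothing=X_P=0\}\subset\bP^{13}$ is a reduced union of twelve quadric surfaces, one for each of the twelve parts. Let $S_\gamma$ be obtained from $S$ by replacing the quadric $X_{13}X_{14}=X_1X_{134}$ with $X_{13}X_{14}=\gamma X_1X_{134}$. For every $\gamma\in\bC$ this quadric meets the union of the other eleven scheme-theoretically in the same four lines, given by $X_{13}X_{14}=X_1X_{134}=0$. So the $S_\gamma$ form a flat family. The variety $Y_{\Theta'}$ is the cone over $S_0$ with a line as vertex.

The normal bundle of $S$ in $\bP^{13}$ is the restriction of the normal bundle $N$ of $H$. By the Koszul resolution, $H^1(N|_S)=0$ provided that $H^1(N)$, $H^2(N(-1))$ and $H^3(N(-2))$ vanish. The Euler sequence gives exact sequences
\[0\to\mE\to\mO_H(1)^{16}\to N\to0,\qquad0\to\mO_H\to\mE\to T_H\to0,\]
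so it suffices that $H^2(\mE)$, $H^3(\mE(-1))$ and $H^4(\mE(-2))$ vanish. The first two do by the K\"unneth formula. The third is Serre dual to $H^0(\mE^*)$, which is zero because $H^0(\Omega_H)=0$ and the extension class $c_1(\mO_H(1))$ is nonzero.

Thus $S$ is a smooth point of the Hilbert scheme. The unique component through $S$ contains all the $S_\gamma$. It also contains projectively equivalent copies of general linear sections of $H$ of codimension two, which are smooth K3 surfaces of degree $24$. Hence $S_0$ is a flat limit of smooth K3 surfaces. For $j\ge1$ its Hilbert function counts the points of $\{0,\dots,j\}^4$ with minimum $0$ and maximum $j$, and so equals $12j^2+2$. This is $h^0(\mO(j))$ on the K3 surfaces. By semicontinuity the Hilbert function is constant, and the cones also form a flat family.
\end{proof}

\begin{remark}\label{open}
Both subdivisions of the four-dimensional cube used in this section appear in the census of non-submodular semigraphoids in~\cite{HMSSW}, so their non-regularity was known. In Proposition~\ref{k3} the general fibre is a cone over a K3 surface rather than $H$. We have neither proved nor disproved that $\Theta$ must be regular whenever $Y_\Theta$ is a flat, not necessarily equivariant, degeneration of $H$ itself.
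\end{remark}

\section{Degenerations of flag varieties}\label{flags}

We first check that passing to a marked order polytope creates no new subdivisions.

\begin{lemma}\label{lift}
Every polyhedral subdivision of $O_M(P,<)$ into polytopes $O_M(P,<_i)$, with the orders $<_i$ stronger than $<$, has the form $\Theta_M$ for an order subdivision $\Theta$.
\end{lemma}
\begin{proof}
Let $U\subset O(P,<)$ be the dense subset where the marked coordinates are pairwise distinct. Any point of $U$ can be moved into $O_M(P,<)$ by applying an increasing homeomorphism $[0,1]\to[0,k]$ to all its coordinates. This preserves all equalities and inequalities between them. Hence the polytopes $O(P,<_i)$ cover $O(P,<)$ and have disjoint interiors. A facet of one of them that is not on the boundary lies in a hyperplane $x_p=x_q$ with $p,q$ incomparable, so it meets $U$ in a dense subset. The corresponding facet of $O_M(P,<_i)$ is shared with another part, and therefore so is the original one.

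It is standard that such a collection is a polyhedral subdivision. Indeed, following a generic segment near a point $x$, we see that the parts containing $x$ are connected through common facets containing $x$. So the smallest face containing $x$ is the same in all of them. For $x$ in the relative interior of the intersection of two parts, this face is the intersection.
\end{proof}

Let $\bd=\{d_1<\dots<d_k\}$ be nonempty, and put $d_0=0$ and $d_{k+1}=n$. Call the integer intervals $m_i=[d_i+1,d_{i+1}]$ \emph{blocks}. Let $\widehat P_\bd$ be the set of intervals $[r,s]\subset[1,n]$ that are not properly contained in a block, with $[r,s]\le[r',s']$ when $r\le r'$ and $s\le s'$. The blocks form a chain $M$ from the least element to the greatest one. Let $P_\bd=\widehat P_\bd\setminus\{m_0,m_k\}$. Then $O_M(P_\bd,<)$ is the Gelfand--Tsetlin polytope of the weight $\omega_{d_1}+\dots+\omega_{d_k}$, with the entries that are forced to be equal identified.

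The order ideals of $P_\bd$ index the Pl\"ucker coordinates on $\mF_\bd$, and $I^h$ is an initial ideal of the Pl\"ucker ideal, see~\cite{GL,KM,FM2}. Hence so is every $I^F$. The part of $R/I^F$ that has the same degree in each of the $k$ groups of Pl\"ucker coordinates is $\bC[\Theta^F_M]$. Therefore $Y_{\Theta^F_M}$ is a flat degeneration of $\mF_\bd$. These are the degenerations of Gelfand--Tsetlin type constructed in~\cite{FM1,FM2}.

\begin{proposition}\label{gttame}
The poset $P_\bd$ is tame if and only if~\eqref{numerical} holds.
\end{proposition}
\begin{proof}
Two elements are incomparable exactly when one interval extends the other at both ends. Any interval containing an element of $\widehat P_\bd$ is again an element. Call $(r-1,n-s)$ the \emph{margins} of $[r,s]$, and compare margins componentwise. A copy of $\Qa$ exists if and only if some element has margins at least $(3,3)$.

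In a copy of $\Qb$ the three chains are nested. Indeed, two comparable intervals cannot lie one inside and one outside a third interval incomparable to both. By the hull of a chain we mean the smallest interval containing its two elements. The hull of the innermost chain properly contains an element, and each following hull extends the previous one by at least $(1,2)$ or $(2,1)$. All these minimal extensions can be realized. So a copy of $\Qb$ exists if and only if some element has margins at least $(2,5)$, $(3,4)$, $(4,3)$ or $(5,2)$.

Altogether, $P_\bd$ fails to be tame exactly when some element has margins $(\alpha,\beta)$ with $(\alpha-1)(\beta-1)\ge4$. The intervals $[d,d+1]$ and $[d+1,d']$, for $d,d'\in\bd$ and $d<d'$, are elements of $P_\bd$, and every element of $P_\bd$ contains one of them. Their margins are $(d-1,n-d-1)$ and $(d,n-d')$, which gives~\eqref{numerical}.
\end{proof}

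\begin{theorem}\label{mainflags}
Let $\Sigma$ range over the subdivisions of the Gelfand--Tsetlin polytope $O_M(P_\bd,<)$ into marked order polytopes $O_M(P_\bd,<')$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item The inequalities~\eqref{numerical} hold.
\item Every $\Sigma$ is regular.
\item Every $Y_\Sigma$ is a flat degeneration of $\mF_\bd$.
\item Every $Y_\Sigma$ is a flat limit of irreducible varieties.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (a). By Lemma~\ref{lift}, Proposition~\ref{gttame} and Theorem~\ref{tame}, every $\Sigma$ equals $\Theta^F_M$ for a face $F$ of $K$. This gives (c), and also (b) because a section of a regular subdivision is regular. Clearly (c) implies (d), and (b) implies (d) by Subsection~\ref{facering}. Finally, (d) implies (a) by Theorem~\ref{wild} and Proposition~\ref{gttame}.
\end{proof}

\begin{cor}
The conditions of Theorem~\ref{mainflags} hold for the complete flag variety if and only if $n\le6$. They hold for $\mathrm{Gr}_d(n)$ with $d\le n/2$ if and only if $d\le2$, or $d=3$ and $n\le8$. For $n\ge9$ they hold for $\mF_\bd$ if and only if $\bd\subset\{1,2,n-2,n-1\}$.
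\end{cor}

\begin{remark}
Our proof does not use cluster algebras, and we have no conceptual explanation for the agreement with the list in~\cite{Sc}. We have also not treated the relative poset polytopes of~\cite{FM2}. For these the equations~\eqref{hexagon} acquire additional factors, so the classification may be different.
\end{remark}

\begin{thebibliography}{HMSSW}

\bibitem[A]{A}
V. Alexeev, \emph{Complete moduli in the presence of semiabelian group action}, Annals of Mathematics \textbf{155} (2002), 611--708

\bibitem[ABS]{ABS}
F. Ardila, T. Bliem, D. Salazar, \emph{Gelfand--Tsetlin polytopes and Feigin--Fourier--Littelmann--Vinberg polytopes as marked poset polytopes}, Journal of Combinatorial Theory, Series A \textbf{118} (2011), 2454--2462

\bibitem[Ch]{Ch}
R. Chiriv\`i, \emph{LS algebras and application to Schubert varieties}, Transformation Groups \textbf{5} (2000), 245--264

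\bibitem[CLS]{CLS}
D. Cox, J. Little, H. Schenck, \emph{Toric Varieties}, American Mathematical Society, Providence, 2011

\bibitem[FM1]{FM1}
E. Feigin, I. Makhlin, \emph{Semitoric degenerations of Hibi varieties and flag varieties}, \url{https://arxiv.org/abs/2008.13243}

\bibitem[FM2]{FM2}
E. Feigin, I. Makhlin, \emph{Relative poset polytopes and semitoric degenerations}, \url{https://arxiv.org/abs/2112.05894}

\bibitem[Fr]{Fr}
R. Friedman, \emph{Global smoothings of varieties with normal crossings}, Annals of Mathematics \textbf{118} (1983), 75--114

\bibitem[G]{G}
A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, Amsterdam, 1968

\bibitem[GL]{GL}
N. Gonciulea, V. Lakshmibai, \emph{Degenerations of flag and Schubert varieties to toric varieties}, Transformation Groups \textbf{1} (1996), 215--248

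\bibitem[GS]{GS}
M. Gross, B. Siebert, \emph{Mirror symmetry via logarithmic degeneration data I}, Journal of Differential Geometry \textbf{72} (2006), 169--338

\bibitem[H]{H}
T. Hibi, \emph{Distributive lattices, affine semigroup rings and algebras with straightening laws}, Advanced Studies in Pure Mathematics \textbf{11} (1987), 93--109

\bibitem[HMSSW]{HMSSW}
R. Hemmecke, J. Morton, A. Shiu, B. Sturmfels, O. Wienand, \emph{Three counterexamples on semigraphoids}, Combinatorics, Probability and Computing \textbf{17} (2008), 239--257

\bibitem[KM]{KM}
M. Kogan, E. Miller, \emph{Toric degeneration of Schubert varieties and Gelfand--Tsetlin polytopes}, Advances in Mathematics \textbf{193} (2005), 1--17

\bibitem[M]{M}
I. Makhlin, \emph{Gr\"obner fans of Hibi ideals, generalized Hibi ideals and flag varieties}, \url{https://arxiv.org/abs/2003.02916}

\bibitem[MPSSW]{MPSSW}
J. Morton, L. Pachter, A. Shiu, B. Sturmfels, O. Wienand, \emph{Convex rank tests and semigraphoids}, SIAM Journal on Discrete Mathematics \textbf{23} (2009), 1117--1134

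\bibitem[PS]{PS}
I. Peeva, M. Stillman, \emph{Toric Hilbert schemes}, Duke Mathematical Journal \textbf{111} (2002), 419--449

\bibitem[S]{S}
B. Sturmfels, \emph{Gr\"obner Bases and Convex Polytopes}, American Mathematical Society, Providence, 1996

\bibitem[Sc]{Sc}
J. Scott, \emph{Grassmannians and cluster algebras}, Proceedings of the London Mathematical Society \textbf{92} (2006), 345--380

\bibitem[St]{St}
R. P. Stanley, \emph{Two poset polytopes}, Discrete \& Computational Geometry \textbf{1} (1986), 9--23

\bibitem[Stu]{Stu}
M. Studen\'y, \emph{Probabilistic Conditional Independence Structures}, Springer, London, 2005

\bibitem[Zh]{Zh}
C.-G. Zhu, \emph{Degenerations of toric ideals and toric varieties}, Journal of Mathematical Analysis and Applications \textbf{386} (2012), 613--618

\end{thebibliography}

\end{document}
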